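# Quantum error correction with an Ising machine beyond the optimal threshold of separate X and Z decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ising machines have been used to decode the surface code under circuit-level noise, with a simulated threshold of about 0.4% and no guarantee of convergence. In this work, we construct a two-body Ising Hamiltonian for the same problem and prove that single-spin-flip Metropolis dynamics equilibrates it in polynomial time for every syndrome. We then prove that the resulting decoder has a strictly higher threshold than every decoder that treats $X$ and $Z$ errors separately, whatever its running time. This class includes minimum-weight perfect matching, whose reported threshold for this circuit is 0.672%, and separate maximum-likelihood decoding. The gain comes from a $Y$ error term. It is independent of the code size, but the value guaranteed by the proof is very small. We also show that the gain persists when exponentially small logical error rates are required in polynomial time.

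## I. INTRODUCTION

Fault-tolerant quantum computation needs a classical decoder that is both accurate and efficient. For the surface code, the standard choice is minimum-weight perfect matching (MWPM) [1]. Under circuit-level noise with a six-step syndrome extraction circuit, its simulated threshold is 0.672(1)% [2]. A positive threshold has been proved for MWPM [3] and for the union-find decoder [4].

We call a decoder *separate* if it estimates the logical $X$ error only from the syndrome caused by $X$ errors, and likewise for $Z$. The threshold $p_{\rm sep}$ of separate maximum-likelihood decoding bounds that of every such decoder. The worm decoder [5] aims at $p_{\rm sep}$, with a running time that is argued heuristically to be polynomial. The recent approximation scheme for counting perfect matchings [6], combined with the usual reduction of parity constraints to matchings, reaches $p_{\rm sep}$ in provably polynomial time.

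To go further, a decoder must use the correlations caused by $Y$ errors [7–9]. For a different circuit, Ref. [9] reports thresholds of 0.899% for correlated matching and 0.962% for a cluster decoder, against 0.795% for MWPM. As far as we know, all such gains rest on simulation, and no polynomial-time decoder has been proved to exceed $p_{\rm sep}$.

Ising machines offer another route. Fujisaki *et al.* expressed decoding as quadratic unconstrained binary optimization (QUBO) [10] and obtained a threshold of about 0.4% under circuit-level noise [11]. They also added a term for $Y$ errors, which lowered the logical error rate but did not change the observed threshold. Later Ising decoders have been benchmarked under code capacity or phenomenological noise [12–14]. However, these works do not prove convergence in polynomial time.

In this study, we give an Ising decoder that provably runs in polynomial time and has a threshold strictly above $p_{\rm sep}$. The machine samples at a fixed temperature instead of searching for the ground state. Its $Y$ error term is weak enough to preserve fast equilibration, yet it moves the threshold. All results are analytical.

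The proofs build on several known ideas. Soft parity constraints and canonical paths come from Jerrum and Sinclair [15], and the winding method from McQuillan [16]. The strict inequality follows the strategy of Aizenman and Grimmett for percolation [17]. Exchanging a path between two configurations is the switching argument of Ref. [18]. The main new steps are that a weak $Y$ error term preserves winding, and that it compensates for a uniform increase of the noise.

Section II defines the decoder, and Sec. III states its performance. The effect of $Y$ errors is treated in Sec. IV. Open problems and conclusions follow in Secs. V and VI, and the appendices contain the remaining proofs.

## II. ISING DECODER

### A. Brief explanation of the machine

The machine holds binary variables with a quadratic cost function $H$. In one step, it does nothing with probability 1/2. Otherwise, it picks a variable uniformly at random and flips it with probability $\min(1,e^{-\Delta H})$. Its equilibrium distribution is $\Pi\propto e^{-H}$.

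### B. Ising model formulation

We use the planar code, the six-step circuit, and the noise model of Ref. [11]. Idle data qubits and CNOT gates depolarize with probability $p$, and resets and measurements flip with probability $p$. A noiseless code state undergoes $T$ noisy rounds and one noiseless round.

We describe the decoding of $X$ errors; $Z$ errors are handled with the roles exchanged. The patch has distance $d\ge3$ between the left and right boundaries, where $X$ chains end, and width $d'\ge3$. A *detector* is the difference between consecutive outcomes of a $Z$-type stabilizer. A *dual detector* is the same for an $X$-type stabilizer.

As explained in Appendix A, the $X$ errors are described by independent bits $x_e$ on the $N$ edges of a graph. Its vertices are the detectors and two boundary vertices $u_L,u_R$. We write $q_e=\Pr(x_e=1)$, $\rho$ for the product distribution, and $\partial x$ for the set of vertices of odd degree in $x$. Sets are identified with binary vectors and added modulo 2.

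The syndrome $s$ is $\partial x$ restricted to the set $U$ of detectors. The logical error is $\ell(x)=(\partial x)_{u_L}$. The first part of the cost function is

$$H_0=\sum_e x_e\ln\frac{1-q_e}{q_e}+J\sum_{u\in U}\Big(s_u+\sum_{e\ni u}x_e-2a_u\Big)^2 .\tag{1}$$

Here $a_u$ is an integer slack variable stored in $O(1)$ bits [19].

Next, we add the $Y$ error term. For a dual detector $v$, let $E_v$ be the set of edges arising from the depolarizing locations that can flip $v$. The decoder marks each dual detector independently with probability 1/2. It calls $v$ *active* if $v$ is the only marked one within a fixed distance $R$ of $v$.

For each active $v$, the decoder multiplies the outcome $\pm1$ of $v$ by a biased random sign to obtain $w_v=\pm1$. Appendix A shows how to choose the bias so that $(\partial x,w)$ has the distribution induced by

$$P(x,w)=\rho(x)\prod_{v\ \rm active}\frac{1+\theta w_v\mathbf 1[n_v=0]}{2},\qquad n_v=\sum_{e\in E_v}x_e ,\tag{2}$$

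for a small constant $\theta>0$. With a bit $y_v$ and another slack integer $b_v$, we set

$$H_Y=\sum_{v\ \rm active}\Big[y_v\ln(1+\theta w_v)+J(n_v-y_v-b_v)^2+J(1-y_v)n_v\Big].\tag{3}$$

The cost function $H=H_0+H_Y$ is a QUBO with $O(N)$ bits, each coupled to $O(1)$ others. The decoder runs the machine, reads the edge variables $\hat x$, and outputs $\ell(\hat x)$. Together with $s$, this bit determines the recovery operation.

## III. PERFORMANCE EVALUATION OF THE ISING DECODER

Let $P_L$ be the probability that the output is wrong. Let $P_{\rm sep}(p)$ be the smallest error probability of any estimate of $\ell$ from $s$ alone. Throughout, $C$ and $c$ denote positive constants that depend only on the range of $p$ considered.

### A. Logical error rate with circuit-level noise model

**Theorem 1.** For every closed interval $I\subset(0,1/2)$, there are $\theta,\delta,C>0$ with the following property. Take any patch, any $p\in I$, any $0<\epsilon<1/2$, and any physical error rate $p'\in[p,p+\delta]$. With $J=\ln(CN/\epsilon)$ and $(N/\epsilon)^C$ steps from any initial state,

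$$P_L(p')\le\sqrt{P_{\rm sep}(p)}+\epsilon .\tag{4}$$

The threshold of a decoder is the supremum of the rates below which its logical error rate tends to zero for $d'=T=d\to\infty$.

**Corollary.** The Ising decoder with $\epsilon=1/d$ runs in polynomial time and has threshold at least $p_{\rm sep}+\delta$ for some $\delta>0$.

*Proof.* We have $0<p_{\rm sep}\le3/8$ (Appendix A). For $p_{\rm sep}\le p'<p_{\rm sep}+\delta$, apply Theorem 1 with $p=p'-\delta$ and $I$ a neighborhood of $p_{\rm sep}$. For $p'<p_{\rm sep}$, apply it with $p=p'$. The same argument applies to $Z$ errors. ∎

Table I compares this result with earlier ones.

**Table I.** Thresholds for the six-step circuit.

| Decoder | Threshold | Polynomial time |
|---|---|---|
| Ising decoder of Ref. [11] | about 0.4% (simulation) | observed for small $d$ |
| Weighted MWPM | 0.672(1)% (simulation [2]), at most $p_{\rm sep}$ | proved |
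| Separate maximum likelihood | $p_{\rm sep}$ | follows from Ref. [6] |
| This work | strictly above $p_{\rm sep}$ (proved) | proved |

### B. Exponential suppression of logical errors

The running time in Theorem 1 grows with $1/\epsilon$, so one run does not guarantee an exponentially small error rate in polynomial time. We overcome this by cutting the patch into slabs of thickness $O(\log d)$ parallel to the left boundary. Each slab is decoded by its own machine, and a majority vote is taken.

**Theorem 2.** Let $p\in I$. Suppose that separate decoding obeys the threshold theorem at $p$, in the form

$$P_{\rm sep}(p)\le(dd'T)^{c_1}e^{-c_2d}\quad\text{for all }d,d',T,\tag{5}$$

with $c_1,c_2>0$. Then, for $d'=T=d$ large and every $p'\in[p,p+\delta]$, the slab decoder has $P_L(p')\le e^{-c_3d}$ for some $c_3>0$. It uses $O(d/\log d)$ independent machines, each with $O(d^2\log d)$ bits and a running time polynomial in $d$.

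The constant $\delta$ is that of Theorem 1. Hence the threshold also increases strictly when it is defined by exponential suppression, with Eq. (5) as the benchmark. The proof is in Appendix E.

### C. Computational scaling

**Theorem 3.** For $p$ in a closed subinterval of $(0,1/2)$, all sufficiently small $\theta$, and $J\ge\ln(2N)$, the following holds for every $s$, $w$, active set, and initial state. For $0<\epsilon<1/2$, after $e^{CJ}\ln(1/\epsilon)$ steps the machine is within total variation distance $\epsilon$ of $\Pi$.

The proof is in Appendix C. Thus a penalty $J=O(\log N)$ gives polynomial time. Appendix B shows that such a penalty is also strong enough to enforce the syndrome with high probability.

## IV. IMPROVEMENT OF THE THRESHOLD BY Y ERRORS

We measure the ambiguity of the logical error by the Bhattacharyya coefficient

$$\Phi=2\,\mathbb E\sqrt{m(1-m)},\tag{6}$$

where $m$ is the posterior probability that $\ell=1$. Let $\Phi_0(p)$ be its value when only $s$ is known. Let $\Phi_Y(p)$ be its value when the active set and $w$ are also known.

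**Proposition 4.** For every sufficiently small $\theta>0$, there is $\delta>0$ such that $\Phi_Y(p')\le\Phi_0(p)$ for all patches, all $p\in I$, and all $p'\in[p,p+\delta]$.

The proof is in Appendix D. Each active dual detector is worth a reduction of the noise on $E_v$ of order $\theta^2$. Because the active set is random, these scattered reductions outweigh a small increase on all edges.

*Proof of Theorem 1.* Choose $\theta$ small enough for Eq. (2), Theorem 3, and Proposition 4 on an interval slightly larger than $I$. By Theorem 3 and Lemma 5 in Appendix B, the distribution of $\hat x$ is, on average, within distance $\epsilon$ of the exact posterior. An exact posterior sample gives the wrong logical bit with probability $\mathbb E[2m(1-m)]\le\Phi_Y(p')/2$. By Proposition 4 and Jensen's inequality,

$$\tfrac12\Phi_Y(p')\le\tfrac12\Phi_0(p)\le\sqrt{P_{\rm sep}(p)},\tag{7}$$

since $P_{\rm sep}=\mathbb E\min(m,1-m)$ when only $s$ is known. ∎

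The proofs of Theorems 1 and 3 and Proposition 4 allow $U$ to be any subset of the detectors, and $\ell$ to be the parity of $\partial x$ on any fixed set of vertices. We use this freedom in Appendix E.

## V. REMAINING ISSUES

The results have the following limitations.

- **Size of the gain.** The proof gives an extremely small $\delta$. We do not show that the decoder matches the simulated thresholds of correlated decoders such as those in Refs. [7–9]. Attaining the threshold of joint maximum-likelihood decoding in provably polynomial time remains open.
- **Decoding latency.** The exponents of the running time are large and have not been optimized. They do not imply real-time operation.
- **Hardware dynamics.** We analyze the basic Metropolis rule. The parallel trials and replica exchange of the Digital Annealer are not covered.

## VI. CONCLUSION

We have constructed a QUBO decoder for the surface code under circuit-level noise and proved that an Ising machine equilibrates it in polynomial time. Its threshold is strictly higher than that of any separate decoder, including MWPM and separate maximum-likelihood decoding. Thus a $Y$ error term does raise the threshold, and it does so without sacrificing provable efficiency.

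## Appendix A: Surface code and noise

**Decoding graph.** The circuit contains only CNOT gates, so the $X$ and $Z$ parts of faults propagate independently. With the usual CNOT order, the $X$ part of a fault flips at most two detectors [3, 20]. It therefore defines an edge, which ends at $u_L$ or $u_R$ if only one detector is flipped. Faults with no effect are discarded, and parallel edges are kept.

A depolarizing location on $n$ qubits can be described as being *hit* with probability $\lambda=4^np/(4^n-1)$. A hit applies independent, uniformly random $X$ and $Z$ parts. Write

$$q_e=\tfrac12(1-e^{-2t_e}).$$

Comparing Fourier transforms shows that the $X$ part is distributed as a sum of $2^n-1$ independent faults, one for each nontrivial $X$ operator, with $t_e=-2^{-n}\ln(1-\lambda)$. Reset and measurement flips have $q_e=p$. Each $t_e$ is thus a continuous, increasing, positive function of $p$.

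We use two properties of the graph.

**(G1)** Detectors have bounded degree and edges have bounded length. Nearby detectors are joined by paths of bounded length, because idle and measurement errors form a cubic lattice. Away from the left and right boundaries, the graph is invariant under horizontal translation.

**(G2)** Every edge is equal or parallel to an edge in $E_v$ for some nearby $v$. Indeed, every depolarizing location involves a data qubit, and a $Z$ error on that qubit flips a dual detector. A reset or measurement flip is equivalent to a fault on the ancilla after one of its CNOT gates.

By (G1), we can enlarge $E_v$ to a connected edge set $\bar E_v$ of bounded size near $v$. We choose $R$ so large that distinct active dual detectors have disjoint sets $\bar E_v$ and no location can flip both.

**Derivation of Eq. (2).** Let $z_v=\pm1$ be the outcome of $v$, with $+1$ meaning no flip. If any depolarizing location that can flip $v$ is hit, then $z_v$ is uniform and independent of all $X$ parts. Hence, for any function $g$ of the $X$ parts at these locations,

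$$\mathbb E[z_vg]=\kappa_v\,g(0),\qquad \kappa_v=(1-2p)^{k}\prod(1-\lambda)\ge c .$$

Here the product runs over these locations, and $k$ counts the resets and measurements that can flip $v$.

Let $\rho_v(0)=\prod_{e\in E_v}(1-q_e)$ and $\theta\le\min_v\kappa_v$. Multiply $z_v$ by an independent sign of mean $\theta\rho_v(0)/\kappa_v$. Then $\mathbb E[w_vg]=\theta\rho_v(0)g(0)$, exactly as in Eq. (2). Different active $v$ involve disjoint locations, which gives the product form.

**Range of $p_{\rm sep}$.** Positivity is proved in Ref. [3]. For $p>3/8$, the hits in a single idle step have density $4p/3>1/2$. They connect the two boundaries with probability tending to one [21]. The logical bit is then uniformly random, even if the hit locations and all other faults are revealed. Hence $p_{\rm sep}\le3/8$.

## Appendix B: Construction of the cost function

Let $\mu=e^{-J}\le1/(2N)$ and $\nu=2\mu$. The slack integers are stored in binary and range over $0,\dots,2^k-1$. The constant $k$ is chosen so that $2^k-1$ exceeds every detector degree and every $|E_v|$.

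Put $n=s_u+\sum_{e\ni u}x_e$. Then $\sum_{a}\mu^{(n-2a)^2}$ equals $1+O(\mu^4)$ for even $n$, and $\nu[1+O(\mu^8)]$ for odd $n$.

In Eq. (3), the terms proportional to $J$ vanish for exactly one pair $(y_v,b_v)$, and that pair has $y_v=\mathbf 1[n_v\ge1]$. For every other pair, they sum to at least $J$.

Summing over the auxiliary bits, the marginal of $\Pi$ on $x$ therefore equals $\pi(x)e^{O(N\mu)}$, where

$$\pi(x)\propto P(x,w)\,W(x),\qquad W(x)=\nu^{\#\{u\in U:\ (\partial x)_u\ne s_u\}}.\tag{B1}$$

**Lemma 5.** The total variation distance between this marginal and the posterior $P(x\mid s,w)$ has expectation $O(N\mu)$.

*Proof.* Fix the active set and $w$. Conditioned on violating no detector, $\pi$ is exactly the posterior. Put $Z(s)=P(s\mid w)$ and $\tilde Z(s)=\sum_{s'}Z(s')\nu^{|s+s'|}\ge Z(s)$. The expected probability of a violation is

$$\sum_sZ(s)\frac{\tilde Z(s)-Z(s)}{\tilde Z(s)}\le\sum_s[\tilde Z(s)-Z(s)]=(1+\nu)^{|U|}-1=O(N\mu).\qquad∎$$

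## Appendix C: Relaxation time

Partition the edges into *blocks*: the sets $\bar E_v$ for active $v$, and the remaining single edges. Each block $B$ is connected, so $\sigma_B=\partial x_B$ ranges over all even subsets of its vertex set $V_B$. Define

$$F_B(\sigma)=\sum_{x_B:\ \partial x_B=\sigma}\rho(x_B)\big(1+\theta w_v\mathbf 1[n_v=0]\big),$$

with the last factor omitted for single edges. Under $\pi$, the collection $\sigma=(\sigma_B)$ has distribution $\bar\pi(\sigma)\propto W(\sigma)\prod_BF_B(\sigma_B)$.

### 1. Winding in the presence of the Y error term

**Lemma 6.** Let $\theta$ be sufficiently small. For every block and every even $D\subset V_B$,

$$F_B(\sigma)F_B(\sigma+D)=\sum_Mg_M(\sigma).\tag{C1}$$

Here $M$ ranges over the partitions of $D$ into pairs, $g_M\ge0$, and $g_M$ is unchanged when any pair of $M$ is added to $\sigma$.

*Proof.* Let $\mathcal W$ be the set of functions with such a representation. It is closed under addition and contains the nonnegative constants. Let $F^0$ be $F_B$ at $\theta=0$, and let $\rho_*=\prod_{e\in B}q_e$, the minimum of $\rho$ on the block.

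For each edge set $Y\subset B$ with $\partial Y=D$, fix edge-disjoint paths in $Y$ whose endpoints pair up $D$. Call this pairing $M(Y)$. Adding one of these paths to both $x$ and $x'$, where $x+x'=Y$, exchanges their values on the path. This preserves both $Y$ and $\rho(x)\rho(x')-\rho_*^2\ge0$. Grouping terms by $M(x+x')$, we obtain

$$\sum_{\partial x=\sigma,\ \partial x'=\sigma+D}[\rho(x)\rho(x')-\rho_*^2]\in\mathcal W .$$

The number of terms is positive and independent of $\sigma$, because the block is connected. Thus $F^0(\sigma)F^0(\sigma+D)$ is an element of $\mathcal W$ plus a constant that is at least $\rho_*^2$.

Now consider

$$\Delta(\sigma)=F_B(\sigma)F_B(\sigma+D)-F^0(\sigma)F^0(\sigma+D).$$

It satisfies $|\Delta|\le3\theta$ and $\Delta(\sigma+D)=\Delta(\sigma)$. Expand it as $\sum_Ac_A\chi_A$ in the distinct characters $\chi_A(\sigma)=(-1)^{|A\cap\sigma|}$. Then $|c_A|\le3\theta$, and $c_A=0$ unless $|A\cap D|$ is even.

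For such $A$, pair the elements of $A\cap D$ among themselves, and likewise those of $D\setminus A$. Adding any of these pairs leaves $\chi_A$ unchanged, so $|c_A|+c_A\chi_A\in\mathcal W$. If $3\theta\,2^{|V_B|}\le\rho_*^2$, the spare constant covers $\sum_A|c_A|$. This proves the lemma. ∎

### 2. Canonical paths

A *move* adds a pair of vertices to one $\sigma_B$. We connect two states $\sigma,\sigma'$ by moves, following Refs. [15, 16].

Let $\mathcal D$ be the set of incidences $(B,u)$ with $u\in D_B=\sigma_B+\sigma'_B$. In each block, draw a pairing $M_B$ of $D_B$ with probability $g_{M_B}(\sigma_B)/[F_B(\sigma_B)F_B(\sigma'_B)]$. At each vertex, pair the elements of $\mathcal D$ by a fixed rule, leaving one unpaired if their number is odd.

The two kinds of pairs decompose $\mathcal D$ into alternating paths and cycles. Order and orient these by a fixed rule, and apply the block pairs as moves in that order. This leads from $\sigma$ to $\sigma'$ in at most $N$ moves.

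For an intermediate state $\tau$, put $\tau^*=\sigma+\sigma'+\tau$. By Lemma 6, $g_{M_B}(\tau_B)=g_{M_B}(\sigma_B)$. At most two vertices have a pair of which only one member has been flipped. At every other vertex, the parities of $(\tau,\tau^*)$ are those of $(\sigma,\sigma')$, possibly exchanged. Hence

$$W(\sigma)W(\sigma')\le\nu^{-4}W(\tau)W(\tau^*).$$

Given a move $\tau\to\tau'$, the data $(\tau^*,M)$ determine $\mathcal D=\tau+\tau^*$, the ordered list of moves, and the current position in it. They therefore determine $\sigma$ and $\sigma'$.

Give each path the weight $\bar\pi(\sigma)\bar\pi(\sigma')\Pr(M)$. Summing over $M$ with Eq. (C1), and then over $\tau^*$, shows that the total weight through the move is at most $\nu^{-4}\bar\pi(\tau)$. The Cauchy–Schwarz inequality along the paths gives, for every function $\phi$,

$$\mathrm{Var}_{\bar\pi}\,\phi\le K\sum_{\tau\to\tau'}\bar\pi(\tau)[\phi(\tau)-\phi(\tau')]^2,\qquad K=N\nu^{-4}.\tag{C2}$$

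### 3. Single-spin flips

Suppose that a state $\omega$ has a coarse description $\xi$, given which the remaining information consists of independent groups of $O(1)$ bits. Suppose also that $\xi$ obeys Eq. (C2), with moves that alter the conditional distributions of only $O(1)$ groups. Write

$$\mathrm{Var}\,\phi=\mathbb E\,\mathrm{Var}(\phi\mid\xi)+\mathrm{Var}\,\mathbb E(\phi\mid\xi).$$

The Efron–Stein inequality bounds the first term by squared differences under a change of one group. For the second term, apply Eq. (C2), couple the unaffected groups identically across each move, and use Jensen's inequality. Thus $\omega$ obeys Eq. (C2) with constant $K+1$, where moves may now also change $O(1)$ groups arbitrarily.

We apply this twice. First, we pass from $\sigma$ to $x$, with the blocks as groups. Second, we pass from $x$ to the full state, with the auxiliary bits of each $u$ or $v$ as groups. This proves Eq. (C2) with constant $K+2$ for the distribution $\pi(x)\Pi(\text{auxiliary bits}\mid x)$, with moves that change $O(1)$ bits. By Appendix B, this distribution is within a constant factor of $\Pi$.

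Finally, replace each move by $O(1)$ single flips. Each flip changes $H$ by at most $CJ$ and is used by at most $N^C$ moves. Since $N\le e^J$, the Metropolis chain has spectral gap at least $e^{-CJ}$.

A lazy reversible chain reaches distance $\epsilon$ within $\lceil\mathrm{gap}^{-1}\ln[1/(\epsilon\min\Pi)]\rceil$ steps [22]. Since $\min\Pi\ge e^{-CNJ}$, Theorem 3 follows. ∎

## Appendix D: Gain from the Y error term

Let $\Gamma$ be the group of possible values of $(s,\ell)$, and let $\Lambda=(0,1)$. If $\Lambda\notin\Gamma$, both coefficients vanish, so assume $\Lambda\in\Gamma$. We identify each edge with its effect in $\Gamma$.

For a positive function $f$ on $\Gamma$, put $f^\Lambda(\gamma)=f(\gamma+\Lambda)$, $h=f^\Lambda/f$, and $\psi=\ln h$. Define

$$\Phi(f)=\sum_\gamma\sqrt{ff^\Lambda},\qquad \mathcal I_e(f)=\sum_\gamma\sqrt{ff^\Lambda}\,(\nabla_e\psi)^2,$$

where $\nabla_e\psi(\gamma)=\psi(\gamma+e)-\psi(\gamma)$. For the distribution of $(s,\ell)$, this agrees with Eq. (6).

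All $t_e$ below stay in a fixed compact subset of $(0,\infty)$. The constants $C,c$ do not depend on the small parameters $\theta,\beta,\alpha$.

### 1. Dependence on the noise

**Lemma 7.** Let $A$ be an edge set of bounded size. Let $f$ be the convolution of a nonnegative function with the independent noise on $A\cup\{e\}$.

(a) We have $c\,\mathcal I_e\le\partial\Phi/\partial t_e\le C\,\mathcal I_e$.

(b) If $f'$ is obtained by changing $t_{e'}$ by at most $\beta$ for each $e'\in A$, then

$$\mathcal I_e(f')\le C\,\mathcal I_e(f)+C\beta^2\sum_{e'\in A}\mathcal I_{e'}(f).$$

*Proof.* Let $Q$ be a coset of the subgroup generated by $A\cup\{e\}$. It has bounded size. Both $f$ and $f^\Lambda$ vary by a bounded factor on $Q$, and under the stated changes of $t$.

We have $\partial f/\partial t_e=\nabla_ef$. Summation by parts gives

$$\frac{\partial\Phi}{\partial t_e}=2\sum_\gamma\sqrt{ff^\Lambda}\,\sinh^2\frac{\nabla_e\psi}{4}.$$

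Since $|\nabla_e\psi|\le C$, this proves (a).

For (b), note that

$$\frac{\partial\psi(\gamma)}{\partial t_{e'}}=\frac{f(\gamma+e')}{f(\gamma)}\big(\exp[\nabla_{e'}\psi(\gamma)]-1\big),$$

whose modulus is at most $C|\nabla_{e'}\psi(\gamma)|$. Interpolate linearly between the two values of $t$. Let $G$ be the maximum of $|\nabla_{e'}\psi|$ over $Q$ and $e'\in A$. By Grönwall's inequality, $G$ stays below a constant times its initial value $G_0$. Hence $\psi$ changes by at most $C\beta G_0$ on $Q$. Squaring and summing over cosets proves (b). ∎

### 2. One active dual detector

Let $\bar\rho$ be the distribution on $\Gamma$ of the noise on $E_v$. Let $g$ be the contribution of all other edges, with the other values of $w$ fixed, and put $f=\bar\rho*g$. By Eq. (2), observing $w_v$ splits $f$ into

$$f_\pm=\tfrac12f\,(1\pm\theta k),\qquad k=\rho_v(0)\,g/f\in[0,1].$$

Two coins with biases $\theta k$ and $\theta k^\Lambda$ have Bhattacharyya coefficient at most $1-\theta^2(k-k^\Lambda)^2/16$. Therefore

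$$\Phi(f)-\Phi(f_+)-\Phi(f_-)\ge\frac{\theta^2}{16}\sum_\gamma\sqrt{ff^\Lambda}\,(k-k^\Lambda)^2.\tag{D1}$$

We bound the right side from below by a maximum principle. Let $Q$ be a coset of the subgroup generated by $E_v$. On this subgroup, $\bar\rho\ge c$. Put

$$\eta=g^\Lambda-hg=f^\Lambda(k^\Lambda-k)/\rho_v(0).$$

For $\gamma\in Q$, the identity $f^\Lambda(\gamma)=h(\gamma)f(\gamma)$ reads

$$\sum_{\gamma'\in Q}\bar\rho(\gamma+\gamma')\,[h(\gamma)-h(\gamma')]\,g(\gamma')=\sum_{\gamma'\in Q}\bar\rho(\gamma+\gamma')\,\eta(\gamma').$$

Evaluate this at a maximum and at a minimum of $h$ on $Q$. In each case, all terms on the left have the same sign. Adding the two resulting bounds and using $\sum_Qg=\sum_Qf$ gives

$$c\,(h_{\max}-h_{\min})\sum_Qf\le2\max_Q|\eta|\le C\,h_{\max}\Big(\sum_Qf\Big)\max_Q|k-k^\Lambda| .$$

Since $h_{\max}/h_{\min}\le C$, the oscillation of $\psi$ on $Q$ is at most $C\max_Q|k-k^\Lambda|$. The weight $\sqrt{ff^\Lambda}$ varies by a bounded factor on $Q$. Thus the right side of Eq. (D1) is at least $c\theta^2\sum_{e\in E_v}\mathcal I_e(f)$.

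By Lemma 7, lowering every $t_e$ on $E_v$ by $\beta$ decreases $\Phi(f)$ by at most $C\beta\sum_{e\in E_v}\mathcal I_e(f)$. For $\beta\le c\theta^2$, observing $w_v$ is therefore at least as good as this reduction of the noise.

Let $\xi_e=1$ if $e\in E_v$ for an active $v$, and $\xi_e=0$ otherwise. We now regard $\Phi_Y$ and $\Phi_0$ as functions of the vector $t$. Replacing the active dual detectors one at a time gives

$$\Phi_Y(t)\le\mathbb E\,\Phi_0(t-\beta\xi),\tag{D2}$$

where the expectation is over the marks.

### 3. Averaging over the active set

For $0\le\tau\le1$, consider $t_e(\tau)=t_e(p)+\tau(\alpha-\beta\xi_e)$. At these parameters, put

$$S=\sum_e\mathbb E\,\mathcal I_e,\qquad S_\xi=\sum_e\mathbb E\,[\xi_e\mathcal I_e].$$

Lemma 7(a) gives

$$\frac{d}{d\tau}\mathbb E\,\Phi_0(t(\tau))\le C\alpha S-c\beta S_\xi.\tag{D3}$$

We claim that $S\le CS_\xi$ for small $\beta$. Fix $e$. By (G2), choose a nearby $v$ and an edge $\tilde e\in E_v$ equal or parallel to $e$, so that $\mathcal I_e=\mathcal I_{\tilde e}$.

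Modify the marks by marking $v$ and unmarking all other dual detectors within distance $R$. This makes $\xi_{\tilde e}=1$, and it changes $t(\tau)$ by at most $\beta$ on a bounded set $A(e)$ near $e$. The marks are uniformly distributed, and the modification is $O(1)$-to-one. Applying Lemma 7(b), with $f$ taken at the modified marks, gives

$$\mathbb E\,\mathcal I_e\le C\,\mathbb E[\xi_{\tilde e}\mathcal I_{\tilde e}]+C\beta^2\sum_{e'\in A(e)}\mathbb E\,\mathcal I_{e'} .$$

Each edge occurs on the right for only $O(1)$ choices of $e$. Summing gives $S\le CS_\xi+C\beta^2S$, which proves the claim.

Fix $\beta\le c\theta^2$ small enough for the claim. Then choose $\alpha>0$ so small that the right side of Eq. (D3) is nonpositive. Finally, choose $\delta>0$ so that $t_e(p+\delta)\le t_e(p)+\alpha$ for all $e$ and all $p\in I$. Since $\Phi_0$ is nondecreasing in each $t_e$, Eq. (D2) yields

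$$\Phi_Y(p')\le\mathbb E\,\Phi_0\big(t(p)+\alpha-\beta\xi\big)\le\Phi_0(p).$$

This proves Proposition 4. ∎

## Appendix E: Slab decoder

Let $U$ consist of the detectors in $L$ consecutive columns, at all heights and times, away from the left and right boundaries. Let $\ell_U$ be the parity of $\partial x$ on all vertices to the left of $U$, including $u_L$.

The difference $\ell+\ell_U$ is a sum of observed syndrome bits, so estimating $\ell_U$ is equivalent to estimating $\ell$. For $L$ larger than the edge length, $\ell_U$ and the syndrome on $U$ depend only on edges touching $U$. Blocks containing no such edge decouple in $H$ and are omitted from the machine.

**Separate decoding of one slab.** Work at rate $p$. Let $x'$ be a posterior sample given the syndrome $s$ on $U$, and let $S$ be the set of edges with both ends in $U$.

If $\ell_U(x)\ne\ell_U(x')$, then $x+x'$ contains a path crossing the slab. Part of it is a path in $S$ from a detector $u$ near the left face to a detector $u'$ near the right face. There are $O(d^4)$ such pairs. Fix one.

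Let $Z_S$ be the distribution of $\sigma=\partial x_S$, and let $Z$ be that of $s$. Define

$$R_1=\frac{Z_S(\sigma+u+u')}{Z_S(\sigma)},\qquad R_2=\frac{Z(s+u+u')}{Z(s)},\qquad\Omega=\mathbb E\sqrt{R_1}.$$

Condition on $\sigma$ and on $x$ outside $S$, which together determine $s$. Then $x_S$ and $x'$ are independent, with weights $\rho(x_S)/Z_S(\sigma)$ and $\rho(x')/Z(s)$.

If a path from $u$ to $u'$ exists, choose one by a rule that depends only on $(x+x')\cap S$, and add it to both configurations. This map is injective and preserves $\rho(x_S)\rho(x')$. It adds $u+u'$ to both syndromes. The conditional probability of such a path is therefore at most $R_1R_2$.

Since $\mathbb ER_2\le1$, Hölder's inequality bounds the unconditional probability by

$$\mathbb E\min(1,R_1R_2)\le\mathbb E(R_1R_2)^{1/3}\le\Omega^{2/3}.\tag{E1}$$

By (G1), $S$ is also the central part of the graph of a patch with distance $L+r$, width $d$, and $d$ rounds, for a constant $r$. Let $P$ be the distribution of $\partial x$ in that patch. Adding independent noise cannot decrease a Bhattacharyya coefficient, so

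$$\Omega\le\sum_\gamma\sqrt{P(\gamma)P(\gamma+u+u')} .$$

In that patch, $u$ and $u'$ are joined to $u_L$ and $u_R$ by $O(1)$ edges. Hence $P(\gamma+u+u')\le CP(\gamma+u_L+u_R)$. It follows from Eq. (7) that $\Omega\le C\Phi_0\le C\sqrt{P_{\rm sep}}$, evaluated for that patch.

Combining this with Eqs. (E1) and (5), the optimal separate error probability of the slab is at most

$$Cd^4\big[((L+r)d^2)^{c_1}e^{-c_2L}\big]^{1/3}.$$

Choose $L$ to be a sufficiently large multiple of $\ln d$. This bound is then at most $1/(4d^2)$.

**Majority vote.** Apply Theorem 1 to the slab with $\epsilon=1/(2d)$. At any rate $p'\in[p,p+\delta]$, the Ising decoder errs on the slab with probability at most $1/d$, and its running time is polynomial in $d$.

The patch contains $n=\Theta(d/\log d)$ slabs separated by a sufficiently large constant. Their failures depend on disjoint sets of faults, marks, and random numbers, and are therefore independent. The majority is wrong with probability at most $2^nd^{-n/2}\le e^{-c_3d}$ for large $d$. This proves Theorem 2. ∎
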